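# Gluing Gray codes without trimming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gregor and Mütze studied minimum-change listings of the subsets of $\{1,\dots,n\}$ with sizes in an interval $[k,l]$. They constructed saturating cycles and tight enumerations in the corresponding levels of the cube, in some cases assuming that the central levels of an odd-dimensional cube are Hamiltonian. That assumption was later proved by Gregor, Mička and Mütze. We give a short, self-contained proof for all intervals. One induction on $n$, which glues two cycles along a 4-cycle, replaces the analysis of trimmed Gray codes. A second induction, on the number of levels, gives a new and much shorter proof of the central levels theorem.

## 1. Introduction

A Gray code lists a family of objects so that consecutive objects differ only a little. The reflected Gray code [Gra53] lists all subsets of $\{1,\dots,n\}$ by inserting or deleting one element at a time. Tang and Liu [TL73] list the subsets of a fixed size by exchanging one element at a time. This paper concerns the families in between, where the size ranges over an interval.

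The *cube* $Q_n$ is the graph on $\{0,1\}^n$ in which two strings are adjacent if they differ in one bit. *Level* $i$ consists of the strings with $i$ ones, and $Q_{n,[k,l]}$ is the subgraph induced by levels $k,\dots,l$. This graph is bipartite, its two *classes* being the even and the odd levels. If $n$ is odd and $k+l=n$, the classes have equal size, and the *central levels theorem* applies.

**Theorem 1** ([Müt16] for $c=0$, [GMM23] in general)**.** *For $m\ge1$ and $0\le c\le m$, the graph $Q_{2m+1,[m-c,m+1+c]}$ has a Hamilton cycle.*

The case $c=0$ is the *middle levels theorem*, conjectured by Havel [Hav83] and by Buck and Wiedemann [BW84].

In general the class sizes differ by some $\delta\ge0$, and Gregor and Mütze [GM18] proposed two substitutes for a Hamilton cycle. A *saturating cycle* is a cycle through all vertices of the smaller class. A *tight enumeration* is a cyclic listing of all vertices in which $\delta$ steps flip two bits and all other steps flip one bit. Their two main theorems can be stated together as follows.

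**Theorem 2** ([GM18])**.** *Let $n\ge3$ and $0\le k<l\le n$. If $l-k=1$, then $Q_{n,[k,l]}$ has a tight enumeration. If $l-k\ge2$, it has a saturating cycle and a tight enumeration in each of these cases:*

- *(i) $k=0$ or $l=n$;*
- *(ii) $l-k$ is even;*
- *(iii) $l-k$ is odd, and $l\le\lceil n/2\rceil$ or $k\ge\lfloor n/2\rfloor$;*
- *(iv) $l-k=2c+1$, provided that $Q_{2m+1,[m-c,m+1+c]}$ is Hamiltonian for all $m\ge c$ with $2m+1\le\min(k+l,\,2n-k-l)$.*

### 1.1. Our results

We prove Theorem 2 in its unconditional form. An *exchange* is a step that swaps a 0 and a 1. Throughout, an edge traversed back and forth counts as a cycle of length 2. In the next statement this matters only for the stars $Q_{n,[0,1]}$ and $Q_{n,[n-1,n]}$.

**Theorem 3.** *For all $0\le k<l\le n$, the graph $Q_{n,[k,l]}$ has*

- *(a) a saturating cycle, and*
- *(b) a tight enumeration in which every two-bit step is an exchange.*

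The statement is known from [GM18] and [GMM23] together. Our contribution is the proof, which includes a proof of Theorem 1 and uses only textbook facts about Dyck words. There are three simplifications.

1. If $k<0$ and $l>n$ are allowed, a single induction handles all intervals of at least three levels, for both kinds of listing (Lemma 4). It uses no property of the reflected Gray code and tracks no special subpaths.
2. Every saturating cycle yields a tight enumeration (Lemma 6), so tight enumerations need no constructions of their own.
3. Theorem 1 follows by induction on the number of levels, once we require the cycle to contain three explicit families of edges (Theorem 7).

The third item is needed only to go beyond [GM18]. Theorem 2 as stated follows from Sections 2 and 3 and the middle levels theorem, which [GM18] also uses. We do not treat the generation algorithms of [GM18].

### 1.2. Related work

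In [GM18], cases (i) and (ii) rest on a study of how the reflected Gray code passes through each level. Case (iii) is obtained by stacking two-level cycles, an argument we borrow in Section 3.2. Case (iv) is an induction on $n$ that permutes coordinates and maintains a special path to an omitted vertex. It is the closest precursor of Lemma 4, whose gluing step is the one familiar from the reflected Gray code. The two-level argument in Section 2.2 is due to Havel [Hav83] and to Mütze and Su [MS17].

The case $c=1$ of Theorem 1 was settled in [GJM+22]. The general proof in [GMM23] takes six sections of a 43-page paper. It builds a cycle factor from Greene–Kleitman chains [GK76] and lexical matchings [KT88], analyzes its cycles, and joins them along 4-cycles and 6-cycles. We keep the strategy of joining the cycles of a factor, and we use the string factorizations behind those chains and matchings. Our factor, however, is made of smaller instances of the theorem, so its cycles need no analysis. The induction starts from Mütze's "book proof" of the middle levels theorem [Müt24], a descendant of [GMN18]. We reproduce that proof because we need to know some edges of its cycle.

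### 1.3. Outline of this paper

Sections 2 and 3 derive parts (a) and (b) of Theorem 3 from Theorem 1. Section 4 proves Theorem 1.

## 2. Saturating cycles

Permuting coordinates is an automorphism of $Q_n$ that preserves levels. It can take any edge between levels $i$ and $i+1$ to any other such edge. It can also take any two vertices of level $i$ that differ by an exchange to any other such pair. Complementing all bits maps $Q_{n,[k,l]}$ to $Q_{n,[n-l,n-k]}$.

Two edges $xy$ and $x'y'$ are *parallel* if $(x,y,y',x')$ is a 4-cycle. If they lie on disjoint cycles, replacing them by $xx'$ and $yy'$ gives one cycle on the same vertices. We call this *gluing*. When we replace the edge of a cycle of length 2, we replace only one of its two copies.

### 2.1. Three or more levels

We allow $k<0$ and $l>n$, with levels outside $[0,n]$ being empty. The *slack levels* of the triple $(n,k,l)$ are defined as follows.

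- If $l-k$ is even, levels $k$ and $l$ are slack.
- If $l-k$ is odd, level $l$ is slack when $k+l<n$, level $k$ is slack when $k+l>n$, and no level is slack when $k+l=n$.

In every case, the slack levels lie in a single class.

**Lemma 4.** *Let $n\ge1$, $k\le n-1$, $l\ge1$ and $l-k\ge2$. Then $Q_{n,[k,l]}$ has*

- *(a) a cycle that meets each of its nonempty levels and omits vertices only in slack levels;*
- *(b) a cyclic listing of all vertices in which each step is an edge or an exchange within a slack level.*

*Proof.* We use induction on $n$, with the following base cases.

If $n=1$, the graph is a single edge. If $l-k$ is odd and $k+l=n>1$, Theorem 1 gives a Hamilton cycle. If $l=1$, then $k<0$, so level 1 is slack and the graph is a star. Take one edge for (a), and the center followed by all leaves for (b). The case $k=n-1$ is symmetric.

In the remaining cases $n\ge2$, $k\le n-2$ and $l\ge2$. The last bit splits the vertices into those of
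$$Q_{n-1,[k,l]}\,0\qquad\text{and}\qquad Q_{n-1,[k-1,l-1]}\,1,$$
and the induction hypothesis applies to both parts.

After the last bit is appended, each slack level of either part lies in a slack level of $(n,k,l)$. This is immediate for even $l-k$. For odd $l-k$ and $k+l<n$, both $k+l$ and $k+l-2$ are at most $n-1$, so only the top level of each part can be slack. For odd $l-k$ and $k+l>n$, both are at least $n-1$, so only the bottom level can be slack.

Let $C_0$ and $C_1$ be the two cycles, or the two listings, given by induction in $Q_{n-1}$. Put $i=\max(k,0)$. As $i+1\le\min(l-1,n-1)$, both meet levels $i$ and $i+1$, so both use an edge between these levels. Permute the coordinates of $C_1$ so that it is the same edge. Its copies in $C_0\,0$ and $C_1\,1$ are parallel, and we glue along them. The result meets every level met by either part. It has no new omitted vertices and no new exchanges. ∎

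### 2.2. Two levels and proof of Theorem 3 (a)

Let $C$ be a cycle in $Q_{n,[i,i+1]}$ through all of level $i$. There are two ways to open it into a path through all of level $i$ whose ends differ by an exchange.

- *Opening below*, for $i\ge1$. Delete a vertex of level $i+1$ from $C$. The ends lie in level $i$.
- *Opening above*, for $2i+1<n$. Level $i+1$ is larger than level $i$, so it has a vertex $b$ not on $C$. Choose a neighbor $x$ of $b$ in level $i$, and replace an edge $xa$ of $C$ by $xb$. The ends $a,b$ lie in level $i+1$.

**Lemma 5** ([Hav83, MS17])**.** *For $k\ge0$ and $n\ge2k+1$, the graph $Q_{n,[k,k+1]}$ has a cycle through all of level $k$.*

*Proof.* For $k=0$ take an edge, and for $n=2k+1\ge3$ use the middle levels theorem. Otherwise, induction on $n$ gives cycles in $Q_{n-1,[k,k+1]}$ and $Q_{n-1,[k-1,k]}$. Open the first below and the second above. After permuting coordinates, the two paths have the same ends $a,b$ in level $k$. Append 0 to the vertices of the first path and 1 to those of the second, and add the edges $(a0,a1)$ and $(b0,b1)$. ∎

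*Proof of Theorem 3 (a).* A cycle alternates between the classes, so it is saturating as soon as it contains one class entirely. Apply Lemma 4 (a) if $l-k\ge2$. If $l-k=1$, apply Lemma 5, complementing if necessary. ∎

## 3. Tight enumerations

### 3.1. Inserting omitted vertices and proof of Theorem 3 (b)

Let $A$ and $B$ be the two classes. Suppose that each step of a cyclic listing of all vertices is an edge or a two-bit step within $A$. Exactly $|B|$ steps lead from $A$ to $B$, so there are $|A|-|B|$ two-bit steps. Hence the listing is tight.

**Lemma 6.** *Let $0\le k<l\le n$. If $Q_{n,[k,l]}$ has a saturating cycle, then it has a tight enumeration.*

*Proof.* Suppose the cycle contains the class $B$. Assign each omitted vertex to one of its neighbors, which lies in $B$. Directly after each $x\in B$, insert the vertices assigned to $x$, in any order. These vertices and the old successor of $x$ are all neighbors of $x$. So they lie in $A$, and any two of them differ in two bits. ∎

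*Proof of Theorem 3 (b).* For $l-k\ge2$, the listing from Lemma 4 (b) is tight, since the slack levels lie in one class. For $l-k=1$, apply Lemma 6. Here each class is a single level, so the two-bit steps are exchanges. ∎

### 3.2. Theorem 2 from the middle levels theorem alone

Theorem 3 contains Theorem 2. We note here that Theorem 2 does not need the cases $c\ge1$ of Theorem 1. Nothing else depends on this remark. By Lemmas 5 and 6, it suffices to find saturating cycles for $l-k\ge2$.

For even $l-k$, the proof of Lemma 4 never invokes Theorem 1. This gives (ii). It also gives (i), because we can make $l-k$ even by replacing $k=0$ with $-1$, or $l=n$ with $n+1$.

The induction in Lemma 4 preserves $l-k$ and increases neither $k+l$ nor $2n-k-l$. So it invokes Theorem 1 only for graphs assumed Hamiltonian in (iv), and for whole cubes, which are covered by (i). This gives (iv).

For (iii), we may assume $k\ge1$ and $l\le\lceil n/2\rceil$, and we stack cycles as in [GM18]. Start with the cycle of Lemma 5 in levels $[l-1,l]$. Given a cycle in levels $[i,l]$ with $i>k$, delete a vertex whose two cycle neighbors lie in level $i$. Take the cycle of Lemma 5 in levels $[i-2,i-1]$ and open it above. Permute its coordinates so that its ends arise from the ends of the first path by clearing a common 1, and join the two paths. The lower path has an inner vertex in level $i-1$, so the step can be repeated. The final cycle contains the whole class formed by levels $k,k+2,\dots,l-1$.

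## 4. Proof of Theorem 1

The *height* $h(x)$ of a string $x$ is its number of ones minus its number of zeros. For odd $n,d\ge1$, let $Z_{n,d}$ be the subgraph of $Q_n$ induced by the strings with $|h(x)|\le d$. The graph in Theorem 1 is $Z_{2m+1,2c+1}$.

A *ballot word* is a string with no prefix of negative height. A *Dyck word* is a ballot word of height 0. In this section, **$u,v,v',w$ always denote Dyck words and $y,y'$ ballot words**, possibly equal to the empty word $\varepsilon$. Cutting a string at its first or last visit to a height gives the following factorizations, all of them unique.

- **(F1)** A nonempty Dyck word can be written as $1u0v$, and also as $u1v0$.
- **(F2)** A string that first reaches height $-2$ at its end has the form $u0v0$.
- **(F3)** A string of even length whose lowest prefix has height $-1$ has the form $u0v1y$.
- **(F4)** A nonempty ballot word of even length has the form $1v1y$ if all its nonempty prefixes have positive height, and $1v0y$ otherwise.

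We write an edge as a string with $\ast$ in the flipped position. The following edges of $Z_{n,d}$ are called *marked*:
$$\text{(A)}\ \ y{\ast}\ \text{ with } h(y)\le d-1,\qquad\quad \text{(B)}\ \ 01w{\ast},\qquad\quad \text{(C)}\ \ u0{\ast}w1 .$$

**Theorem 7.** *For all odd $n,d\ge1$, the graph $Z_{n,d}$ has a Hamilton cycle that contains every marked edge.*

For $n=1$ the graph is the single edge $\ast$, and the claim is trivial. For $n\ge3$ we use induction on $d$.

### 4.1. The case $d=1$

The construction in this subsection is Mütze's [Müt24]. We add only the check that it contains the marked edges.

Let $n=2m+1$, and let $\sigma$ be the cyclic right shift. By the cycle lemma [DM47], each vertex of $Z_{n,1}$ equals $\sigma^s(wb)$ for a unique Dyck word $w$, bit $b$ and $s\in\mathbb Z_n$. Define the bijection $\rho(1u0v)=u1v0$ on Dyck words of length $2m$, and put
$$f\big(\sigma^s(w0)\big)=\sigma^{s+1}\big(\rho(w)1\big),\qquad f\big(\sigma^s(w1)\big)=\sigma^s(w0).$$
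Then $f$ permutes the vertices. It flips one bit, since $f(1u0v0)=1u1v0$. Its orbits are therefore directed cycles covering $Z_{n,1}$, and their edges are all cyclic shifts of the edges $1u{\ast}v0$ and $w{\ast}$. These include the marked edges: type (A) is $w{\ast}$, type (B) is a shift of $1w{\ast}0$, and type (C) is a shift of $w1u0{\ast}$.

Read a Dyck word as an ordered rooted tree with $m$ edges, where 1 is a step away from the root and 0 is a step back. Then $\rho$ moves the root to its first child, that is, to the next of the $2m$ corners of the underlying plane tree. Thus $\rho^{2m}$ is the identity, and $f^{4m}(\sigma^s(w0))=\sigma^{s-1}(w0)$. So all shifts of $w0$ lie on one cycle, and the cycles correspond to the unrooted plane trees with $m$ edges.

A *pull* changes the tree $110u0v$ into $101u0v$. It moves a leaf from the first child of the root to the root. Following $f$ from the two corresponding vertices gives the paths
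$$(p_0,\dots,p_6)=(110u0v0,\ 110u1v0,\ 010u1v0,\ 011u1v0,\ 001u1v0,\ 101u1v0,\ 100u1v0),$$
$$(q_0,q_1)=(101u0v0,\ 111u0v0).$$
The paths $(p_0,q_1)$ and $(q_0,p_5,p_4,p_3,p_2,p_1,p_6)$ cover the same vertices, with the terminal vertices swapped. If the old paths lie on different directed cycles, substituting the new ones merges these cycles and keeps the direction of all other edges.

The old paths of all pulls are pairwise disjoint. Indeed, they start at distinct vertices of the form $w0$, such vertices occur only every $2n$ steps along $f$, and $2n\ge10$ whenever a pull exists. So the substitutions do not interfere with each other. They also remove no marked edge, because all $p_i$ and $q_i$ end in 0, whereas every marked edge has an endpoint ending in 1.

It remains to see that pulls connect all plane trees. Fix a vertex $r$ of a tree. Unless the tree is a star centered at $r$, take a longest path starting at $r$, and let $a,b,c$ be its last three vertices. All neighbors of $b$ other than $a$ are leaves. Root the tree at $a$ with first child $b$. A pull now applies, and it decreases the sum of the distances to $r$. Repeating this, we reach the star.

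Hence some set of pulls forms a spanning tree on the set of cycles. Their substitutions produce the required Hamilton cycle.

### 4.2. From $d-2$ to $d$

Let $n,d\ge3$. We place smaller instances in $Z_{n,d}$, cover the remaining vertices by short detours, and glue.

**Smaller instances.** We use the Hamilton cycles given by induction to define two families of cycles. In both, $n'$ is the odd number that makes the total length $n$.

- For $u,v$ with $|u0v0|<n$, the *lower cycle* $L(u,v)$ is the image of the cycle of $Z_{n',d-2}$ under $z\mapsto u0v0\,z$.
- For $v,y$ with $h(y)=d-3$ and $|1v1y|<n$, the *upper cycle* $U(v,y)$ is the image of the cycle of $Z_{n',1}$ under $zb\mapsto z\,1v1y\,b$, where $b$ is the last bit.

We call the images of marked edges *inherited* edges of type (A), (B) or (C).

Write a vertex of $Z_{n,d}$ as $xb$ with last bit $b$, so that $|x|$ and $h(x)$ are even. By (F2), the lower cycles partition the vertices with $h(xb)\le d-4$ for which $x$ has a prefix of height $-2$. The upper cycles partition the vertices with $h(xb)\ge d-2$ for which $x$ has a suffix of height $d-1$. To see this, note that such a suffix is the shortest one exactly when all its nonempty prefixes have positive height, and apply (F4).

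We claim that $xb$ is uncovered if and only if
$$h(x)\le d-3\quad\text{and}\quad x\text{ has no prefix of height }-2. \tag{1}$$
If $h(x)\ge d-1$, then $xb$ lies on an upper cycle. If $h(xb)\le d-4$, the claim follows from the description of the lower cycles. The only other case is $h(x)=d-3$ and $b=1$. There, $x$ has a suffix of height $d-1$ exactly when it has a prefix of height $-2$. This proves the claim.

Now discard the upper cycles with $n'=1$. This uncovers the vertices with $x=1v1y$ and $h(y)=d-3$. By (1), (F3) and (F4), the uncovered vertices $xb$ are then exactly those with
$$x=u0v1y,\qquad x=1v0y\qquad\text{or}\qquad x=1v1y,\qquad\text{where } h(y)\le d-3, \tag{2}$$
and each has only one such representation.

**Detours.** Consider any $u,v,y$ with $h(y)\le d-3$ and $|u0v0y|=n-1$. For bits $\alpha,\beta,\gamma$, abbreviate $u\,\alpha\,v\,\beta\,y\,\gamma$ to $[\alpha\beta\gamma]$. The cycle $L(u,v)$ contains $u0v0y{\ast}$ as an inherited edge of type (A). Replace this edge by the path
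$$D(u,v,y)=\begin{cases}[001],[011],[010],[000]&\text{if }u\ne\varepsilon,\\ [001],[011],[010],[110],[111],[101],[100],[000]&\text{if }u=\varepsilon.\end{cases}$$
The inner vertices of these detours are the vertices in (2), each occurring once. So we now have disjoint cycles covering $Z_{n,d}$, and we keep their names. In both cases, the first edge of $D(u,v,y)$ is $u0v{\ast}y1$ and the second is $u0v1y{\ast}$.

These cycles contain all marked edges of $Z_{n,d}$:

- (C) The edge $u0{\ast}w1$ is the first edge of $D(u,\varepsilon,w)$.
- (B) The edge $01w{\ast}$ is the second edge of $D(\varepsilon,\varepsilon,w)$.
- (A) Let $x$ be a ballot word of length $n-1$ with $h(x)\le d-1$, and write it as $1v1y$ or $1v0y$. If $h(y)\le d-3$, then $x{\ast}$ is the fourth or sixth edge of $D(\varepsilon,v,y)$. Otherwise $x=1v0y$ and $h(x)=d-1$. Cutting at the last visit to height 0 gives $x=w1v'1y'$ with $w\ne\varepsilon$. So $x{\ast}$ is an inherited edge of type (A) on $U(v',y')$.

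**Gluing.** To every cycle other than $L(\varepsilon,\varepsilon)$ we assign a parent and a pair of parallel edges. By (F1), each such cycle appears exactly once in the first column of the table below. In each row, $w$ is the word $(10)^j$, $j\ge0$, that makes the length $n$. In the last row it exists because $n'\ge3$.

| Cycle | Edge on the cycle | Parent | Edge on the parent |
|---|---|---|---|
| $L(u,v1v'0)$ | $u0v\underline1v'0{\ast}w1$, first edge of $D(u,v1v'0,w)$ | $L(u,v)$ | $u0v\underline0v'0{\ast}w1$, inherited, type (C) |
| $L(u1v0,\varepsilon)$ | $u\underline1v001w{\ast}$, second edge of $D(u1v0,\varepsilon,w)$ | $L(u,v)$ | $u\underline0v001w{\ast}$, inherited, type (B) |
| $U(v,y)$ | $01w\underline1v1y{\ast}$, inherited, type (B) | $L(\varepsilon,1w0v)$ | $01w\underline0v1y{\ast}$, second edge of $D(\varepsilon,1w0v,y)$ |

The two edges in a row differ only in the underlined bit, so they are parallel. The inherited edges in the table are still present, since the detours replaced only edges of type (A).

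No edge is used twice. Within a row, either edge determines the parameters of the row, by uniqueness of the factorizations. Inherited edges from different rows differ in their type or in the family of their cycle. Row 1 uses first edges of detours, while rows 2 and 3 use second edges. Finally, the first argument of $D$ is nonempty in row 2 and empty in row 3.

No edge in the table is marked in $Z_{n,d}$. Indeed, by the list above, a marked inherited edge has type (A), a marked first edge of a detour $D(u,v,y)$ has $v=\varepsilon$, and a marked second edge has $u=v=\varepsilon$.

The parent of an upper cycle is a lower cycle. The parent of a lower cycle $L(u,v)$ is a lower cycle with smaller $|u|+|v|$. So the parent relation is a tree rooted at $L(\varepsilon,\varepsilon)$. Glue along the pairs in the table, one at a time. Each gluing joins two different cycles along edges that are still present, and removes no marked edge. The result is a Hamilton cycle of $Z_{n,d}$ containing all marked edges.

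This proves Theorem 7, and with it Theorems 1, 2 and 3. ∎
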